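# Lipschitz stability for piecewise constant Lamé parameters across rough interfaces, without the tower of exponentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beretta, Francini and Vessella proved that piecewise constant Lamé parameters on a known partition depend Lipschitz continuously on the local Dirichlet-to-Neumann map, provided the interfaces contain flat portions. Flatness was later relaxed to $C^{1,\alpha}$ regularity. Both proofs give a constant that is a tower of exponentials whose height grows with the number of cells. We prove the estimate for every Lipschitz partition, in every dimension, with a triple exponential constant, and with a double exponential constant in the flat case. We also prove Lipschitz stability for interfaces with no regularity, and uniqueness when the partition is rough and unknown.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded connected Lipschitz domain. Fix a ball $B_*$ centred on $\partial\Omega$, and put $\Sigma=\partial\Omega\cap B_*$ and $\widetilde\Omega=\Omega\cup B_*$. Write $e(u)=\operatorname{sym}\nabla u$.

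A constant isotropic tensor $\mathbb C\xi=\lambda(\operatorname{tr}\xi)I+2\mu\operatorname{sym}\xi$ has norm $|\mathbb C|=\max(|\lambda|,|\mu|)$. Given $\alpha_0,\beta_0>0$, it is *admissible* if
$$\alpha_0\le\mu\le\alpha_0^{-1},\qquad \lambda\le\alpha_0^{-1},\qquad 2\mu+n\lambda\ge\beta_0 .$$

A *partition* consists of disjoint, nonempty, connected open *cells* $D_1,\dots,D_N\subset\Omega$ that cover $\Omega$ up to a null set. We also call $D_0=\mathbb R^n\setminus\overline\Omega$ a cell. A tensor field is *admissible on the partition* if it is constant and admissible on each cell. On $D_0$ we always use one fixed admissible tensor.

For $f,f'\in H^{1/2}(\partial\Omega)$ supported in $\Sigma$, the local Dirichlet-to-Neumann map is
$$\langle\Lambda f,f'\rangle=\int_\Omega\mathbb Ce(u_f):e(u_{f'}),$$
where $\operatorname{div}(\mathbb Ce(u_f))=0$ in $\Omega$ and $u_f|_{\partial\Omega}=f$. We give $H^{1/2}(\partial\Omega)$ the quotient norm from $H^1(\Omega)$ and write $\|\cdot\|_*$ for the resulting norm of bilinear forms. The map associated with $\mathbb C^i$ is $\Lambda_i$.

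An open set is *of class $(r_0,L)$* if, in a cylinder of radius $r_0$ and half-height $Lr_0$ about each boundary point, it is the region above an $L$-Lipschitz graph. We scale so that $r_0=1$.

A *window* between two cells is a ball in $\widetilde\Omega$ that is centred on their common boundary and meets no other cell. It is *flat* if the two cells meet it in half-balls. A *chain* is a sequence of distinct cells, starting at $D_0$, in which consecutive cells share a window.

### Previous results

Following the work of Alessandrini and Vessella [AV] on conductivities, Beretta, Francini and Vessella [BFV] proved for $n=3$ that
$$\|\mathbb C^1-\mathbb C^2\|_\infty\le K\,\|\Lambda_1-\Lambda_2\|_* .\tag{1}$$
They assume that the cells are Lipschitz and that each is reached by a chain of flat windows of fixed size. Their proof loses one logarithm at each interface, so their bound for $K$ is a tower of about $N$ exponentials [BFV, Proposition 4.6 and Remark 4.7].

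The weakest geometric hypothesis I know of for (1) is that of Beretta, Francini, Morassi, Rosset and Vessella [BFMRV], who allow $C^{1,\alpha}$ windows. They also lose a logarithm at each interface.

There are several related results.

- The time-harmonic problem is treated in [BHFVZ].
- The Lipschitz estimate of [EHMR] requires a definiteness condition on the difference of the coefficients.
- For anisotropic tensors with curved interface portions, uniqueness is proved in [CHN], including for unknown subanalytic partitions. Nonconstructive Hölder stability on known partitions is proved in [Ca].
- Stability for one unknown inclusion is known when it is smooth [ADMR] or polyhedral [As].
- Recent preprints establish global uniqueness [O] and logarithmic stability [DD] for smooth moduli from full data. They do not cover jumps.

### New results

**Theorem 1.** Let $\Omega,D_1,\dots,D_N$ be of class $(1,L)$, let $B_*$ have radius $1$, and let $|\Omega|\le A$ with $A\ge1$. There is $C=C(n,L,\alpha_0,\beta_0)$ such that the following hold for all $\mathbb C^1,\mathbb C^2$ admissible on the partition.

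**(a)** With no further hypothesis, (1) holds with $K=\exp\exp(Ae^{CN})$.

**(b)** If every cell is reached by a chain of flat windows of radius $1$, then (1) holds with $K=\exp\exp(CA)$.

Part (a) removes both the extra regularity and the chain hypothesis of [BFV, BFMRV]. Part (b) is the setting of [BFV]. For cells of bounded volume, $A$ can be taken comparable to $N$, and the constants become $\exp\exp\exp(CN)$ and $\exp\exp(CN)$.

**Theorem 2 (no interface regularity).** Consider any partition that can be numbered so that, for each $k\ge1$, some ball $B_k\subset\widetilde\Omega$ meets $D_k$ and an earlier cell but no later cell. Then there are finitely many $f_1,\dots,f_m$ supported in $\Sigma$, and a constant $K$, such that
$$\|\mathbb C^1-\mathbb C^2\|_\infty\le K\max_{i,j}|\langle(\Lambda_1-\Lambda_2)f_i,f_j\rangle|$$
for all $\mathbb C^1,\mathbb C^2$ admissible on the partition. In particular, (1) holds.

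The interfaces in Theorem 2 may be fractal or cusped.

For a partition put $\Gamma=\widetilde\Omega\setminus\bigcup_{j\ge0}D_j$. Call the partition *two-sided* if there is a relatively closed $T\subset\widetilde\Omega$ with $\mathcal H^{n-1}(T)=0$ such that each point of $\Gamma\setminus T$ has arbitrarily small open neighbourhoods $\omega$ for which $\omega\setminus\Gamma$ has at most two components. Every partition into Lipschitz cells is two-sided (§2.2).

**Theorem 3 (unknown partitions).** Let $\mathbb C^1,\mathbb C^2$ be admissible on two possibly different two-sided partitions. If $\Lambda_1=\Lambda_2$, then $\mathbb C^1=\mathbb C^2$ almost everywhere.

### Method

We approximate multipoles of high order by global solutions, in a norm that has a different weight on each cell. No two-phase fundamental solution is needed.

Singular solutions of high order go back to Alessandrini [A]. The use of Runge approximation goes back to Kohn and Vogelius [KV]; for quantitative versions see [RS, RSi]. The compactness step in Theorem 2 follows Harrach [H].

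The main new tools are Lemma 6, a Carleman estimate that allows arbitrary admissible coefficients on a set of polynomially small measure, and the weighted approximation in Proposition 8.

In §§2–4, the constants $c,C>0$ are *universal*: they depend only on $n,L,\alpha_0,\beta_0$, and not on $A$ or $N$. Unmarked norms are $L^2$ norms.

## 2. Preliminaries

### 2.1 Duality

Let $X=H^1_0(\widetilde\Omega;\mathbb R^n)$, with functions extended by zero, and let $\mathcal B(u,v)=\int\mathbb Ce(u):e(v)$. For a matrix field $g\in L^2(\widetilde\Omega)$, define $v_g\in X$ by
$$\mathcal B(v_g,\psi)=\int g:\nabla\psi\qquad(\psi\in X).$$
Korn's first inequality and Poincaré's inequality give
$$\|\psi\|_{H^1}\le CA\|\nabla\psi\|\quad(\psi\in X),\qquad \|v_g\|_{H^1}\le CA\|g\|.\tag{2}$$

Let $\mathcal U(\mathbb C)$ be the space of $u\in X$ for which there is $h\in L^2(D_0)$ with $\mathcal B(u,\psi)=\int_{D_0}h\cdot\psi$ for all $\psi\in X$. For such $u$ we have $\int g:\nabla u=\int_{D_0}h\cdot v_g$. Hence
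$$g\perp\nabla\mathcal U(\mathbb C)\iff v_g=0\text{ on }D_0.\tag{3}$$

Elements of $\mathcal U(\mathbb C)$ solve the homogeneous system in $\Omega$, and their traces are limits of data supported in $\Sigma$. For $u_i\in\mathcal U(\mathbb C^i)$, Alessandrini's identity therefore reads
$$\int_\Omega(\mathbb C^1-\mathbb C^2)e(u_1):e(u_2)=\langle(\Lambda_1-\Lambda_2)u_1,u_2\rangle.\tag{4}$$

### 2.2 Geometry

For $D$ of class $(1,L)$, put $D^t=\{x\in D:\operatorname{dist}(x,\partial D)>t\}$. We use three standard facts.

- **(G1)** If $x\in\overline D$ and $0<s\le1$, then $D\cap B(x,s)$ contains a ball of radius $cs$.
- **(G2)** The set $D\setminus D^t$ meets any unit ball in measure at most $Ct$.
- **(G3)** If $D$ is bounded and connected, then $D^t$ is connected for $t\le c$ [ARRV, Proposition 5.5].

A Lipschitz open set has density $1/2$ at $\mathcal H^{n-1}$-almost every boundary point. So, for finitely many disjoint Lipschitz open sets, the closed set $T$ of points lying in three or more closures has $\mathcal H^{n-1}(T)=0$. For a Lipschitz partition, $\Gamma$ is a single Lipschitz graph near each point of $\Gamma\setminus T$. Such a partition is therefore two-sided.

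We also recall that a relatively closed $\mathcal H^{n-1}$-null set cannot disconnect a connected open subset of $\mathbb R^n$.

**Lemma 4.** Under the hypotheses of Theorem 1(a), every cell is reached by a chain of windows of a universal radius $\rho\in(0,1]$.

*Proof.* We first prove a local claim. Suppose that disjoint open sets of class $(1,L)$ have closures covering $B(0,1)$. Divide them into two families, and suppose that $0$ lies in the closure of a member of each family. We claim that some ball of universal radius in $B(0,1)$ is centred on the common boundary of two sets from different families and meets no other set.

By (G1), the number of sets meeting $B(0,1)$ is bounded. Discard the others. If the claim fails, take a sequence of counterexamples for radii tending to zero. By the Arzelà–Ascoli theorem for the local boundary graphs, a subsequence converges locally to a configuration of disjoint Lipschitz open sets. Their closures still cover $B(0,1)$, and $0$ still lies in the closure of each family.

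Let $T$ be the triple set of the limit. The connected set $B(0,1)\setminus T$ is covered by the closures of the two families and meets both. Thus some $P\in B(0,1)$ lies in exactly two closures, one from each family. A closed ball $\overline B(P,2s)\subset B(0,1)$ misses all the other closures, in the limit and hence far along the sequence. Far along the sequence, $B(P,s)$ also meets both remaining sets, so it contains a common boundary point. The ball of radius $s$ about that point gives a contradiction.

Apply the claim in $B_*$ to the families $\{D_0\}$ and $\{D_1,\dots,D_N\}$. This gives a first window. Next divide $D_1,\dots,D_N$ into any two nonempty families. For a small universal $t$, the set $\Omega^t$ is connected and meets each of these cells. It therefore contains a point $x$ in the closure of both families. The claim, rescaled to $B(x,t)\subset\Omega$, gives a window between the families. So the graph whose edges are the windows of radius $\rho$ is connected. ∎

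### 2.3 Smallness inside a cell

Solutions of a constant admissible system in $B_{4r}$ are real analytic. They satisfy the three-ball inequality
$$\|v\|_{L^2(B_{3r})}\le C\|v\|_{L^2(B_r)}^\theta\|v\|_{L^2(B_{4r})}^{1-\theta}$$
with universal $\theta\in(0,1)$; see [AM] and [BFV, Theorem 5.1].

**Lemma 5.** Let $D$ be bounded, connected and of class $(1,L)$. Let $v$ solve a constant admissible system in $D$, with $\|v\|_{L^2(D)}\le1$. Suppose that $\|v\|_{L^2(b)}\le e^{-R}$, where $R\ge0$ and $b\subset D$ is a ball of universal radius. Then, for $0<t\le1/2$,
$$|v|+|\nabla v|\le Ct^{-n}\exp\big(-e^{-C|D|}t^CR\big)\quad\text{on }D^t.$$

*Proof.* By (G3) and a packing argument, $b$ can be joined to any point of $D^c$, the set of points at distance more than $c$ from $\partial D$, in at most $C|D|$ three-ball steps of universal radius. A point of $D^t$ is then reached in at most $C\log(1/t)$ further steps along an interior cone, ending with a ball of radius at least $ct$. After $J$ steps the $L^2$ bound is $C^{1/(1-\theta)}e^{-\theta^JR}$. Interior estimates finish the proof. ∎

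### 2.4 Multipoles

Fix a pole $y$, taken as the origin, and a number $d\in(0,1]$. Constants in this subsection may depend on a lower bound for $d$. For a large integer $\tau$, put $m=\tau-n+2$ and
$$\varphi(x)=\varphi_\tau(x)=(d/|x|)^\tau,\qquad p(x)=d^\tau|x|^{2-n-2m}\operatorname{Re}(x_1+ix_2)^m .$$
The function $p$ is a Kelvin transform of a harmonic polynomial. It is harmonic away from $0$ and homogeneous of degree $-\tau$, with $|p|\le\varphi$ and $p(de_1)=1$.

Interior estimates on balls of radius $|x|/\tau$ give $|\nabla^jp|\le C(\tau/|x|)^j\varphi$ for $j\le3$. Since $\partial_1^2p(de_1)=\tau(\tau+1)/d^2$, it follows that
$$p\ge\tfrac12,\qquad|\nabla^2p|\ge\tfrac12\tau^2\qquad\text{on }B(de_1,c/\tau).\tag{5}$$

For a constant admissible tensor, define two *multipoles*
$$U=\nabla p,\qquad V=a\,xp+b\,|x|^2\nabla p,$$
where
$$(n-\tau)a-2\tau b=1,\qquad 2a+(2n-4\tau-4)b=-\frac{\lambda+\mu}{\mu}.$$
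The determinant of this system is $2(2\tau-n)(\tau-n+2)$, so $a,b=O(1/\tau)$. The two equations say that $\operatorname{div}V=p$ and $\mu\Delta V=-(\lambda+\mu)\nabla p$. Thus $U$ and $V$ solve the Lamé system away from $0$, and
$$\operatorname{div}U=0,\qquad e(U)=\nabla^2p,\qquad\operatorname{div}V=p.\tag{6}$$
For $W\in\{U,V\}$,
$$|\nabla W|+|W|/|x|\le C\tau^2\varphi\qquad(|x|\ge d/4).\tag{7}$$

Finally, fix a smooth radial cutoff $\chi$ supported in $\mathcal A=\{d/4\le|x|\le128d\}$ and equal to $1$ on $\mathcal S=\{d/2\le|x|\le64d\}$.

## 3. Crossing an interface

### 3.1 A Carleman estimate with an exceptional set

Write $\|F\|_\varphi=\|\varphi F\|$. Constants again may depend on a lower bound for $d$.

**Lemma 6.** Let $\mathbb C(x)$ be measurable and pointwise admissible. Suppose that it equals a constant admissible tensor $\mathbb C_\circ$ almost everywhere in $\mathcal A\setminus(Y\cup Z)$, where $Y,Z$ are measurable and $|Z|\le\tau^{-n-9}$. Let $w\in H^1(\mathbb R^n)$ and $F,f\in L^2$ be supported in $\mathcal A$, with
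$$\operatorname{div}(\mathbb Ce(w))=\operatorname{div}F+f .$$
Then, for integers $\tau\ge C$,
$$\|w\|_\varphi+\|\nabla w\|_\varphi\le C\tau^4\big(\|F\|_\varphi+\|f\|_\varphi+\|1_Y\nabla w\|_\varphi\big).$$

*Proof.* Put $R=\|F\|_\varphi+\|f\|_\varphi$.

*Step 1: an energy estimate.* Let $z=\varphi w$ and $\xi=\nabla\log\varphi$, so that $|\xi|\le C\tau$ on $\mathcal A$. Testing the equation with $\varphi^2w$ gives
$$\int\mathbb Ce(z):e(z)=\int\Big(\mathbb C(z\otimes\xi):(z\otimes\xi)+\varphi F:(\nabla z+z\otimes\xi)-\varphi f\cdot z\Big).$$
By Korn's inequality,
$$\|\nabla w\|_\varphi\le C(\tau\|w\|_\varphi+R).\tag{8}$$

*Step 2: mollification.* Let $w_h=\eta_h*w$, where $\eta_h$ is a standard mollifier, $h=\gamma/\tau$ and $\gamma\le1$. Near $\mathcal A$, the weight changes by a bounded factor over distances at most $1/\tau$. Hence
$$\|w-w_h\|_\varphi\le Ch\|\nabla w\|_\varphi,$$
with $C$ independent of $\gamma$. Insert this in (8) and fix $\gamma$ small enough to absorb the gradient term. We get
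$$\|w\|_\varphi+\|\nabla w\|_\varphi\le C(\tau\|w_h\|_\varphi+R).\tag{9}$$

*Step 3: the Laplacian.* For smooth $u$ supported in $\{d/8\le|x|\le129d\}$, we have the classical estimate
$$\|u\|_\varphi\le C\|\Delta u\|_\varphi.\tag{10}$$
To verify it, put $s=\log|x|$. On spherical harmonics of degree $l$,
$$|x|^2\Delta=(\partial_s-l)(\partial_s+l+n-2).$$
After conjugation by $e^{-(\tau+1/2)s}$, the symbol of each factor has modulus at least $1/2$. Plancherel's theorem in $s$ gives (10), since fixed powers of $|x|$ are bounded above and below on the annulus.

*Step 4: absorbing the exceptional set.* With $\lambda,\mu$ the moduli of $\mathbb C_\circ$, let
$$\mathcal L=\mu\Delta+(\lambda+\mu)\nabla\operatorname{div},\qquad \mathcal L'=(\lambda+2\mu)\Delta-(\lambda+\mu)\nabla\operatorname{div}.$$
Then $\mathcal L'\mathcal L=\mu(\lambda+2\mu)\Delta^2$, so
$$\mu(\lambda+2\mu)\Delta^2w_h=\mathcal L'\Big(\eta_h*\big[\operatorname{div}\big(F+(\mathbb C_\circ-\mathbb C)e(w)\big)+f\big]\Big).$$
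Put all derivatives on $\eta_h$. Its derivatives of order at most three have $L^1$ norm at most $C\tau^3$ and $L^2$ norm at most $C\tau^{3+n/2}$. As in Step 2, the weight passes through the convolution at the cost of a constant.

Apply Young's inequality, using the $L^2$ norm of the kernel for the part of $(\mathbb C_\circ-\mathbb C)e(w)$ supported in $Z$, and its $L^1$ norm for all other terms. Since $\|\varphi\nabla w\|_{L^1(Z)}\le|Z|^{1/2}\|\nabla w\|_\varphi$, we obtain
$$\|\Delta^2w_h\|_\varphi\le C\tau^3\big(R+\|1_Y\nabla w\|_\varphi\big)+C\tau^{3+n/2}|Z|^{1/2}\|\nabla w\|_\varphi .$$
Apply (10) twice and substitute in (9). The last term acquires the coefficient $C\tau^{4+n/2}|Z|^{1/2}\le C\tau^{-1/2}$, and can be absorbed. ∎

### 3.2 The estimate in a window

Let $B=B(P,\rho)$ be a window of universal radius between cells $D'$ and $D$ of class $(1,L)$. By (G1), choose $y\in D'$ with
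$$|y-P|\le\rho/200,\qquad d:=\operatorname{dist}(y,\partial D')\ge c.$$
Then $d\le\rho/200$, so $\overline B(y,128d)\subset B$. Take $y$ as the origin, with a nearest point of $\partial D'$ at $de_1$. This point also lies on $\partial D$, because $B\setminus\overline{D'}\subset\overline D$. Note that $\varphi\le1$ on $D$.

For $t<d/2$, put
$$Y=B\cap(D')^t,\qquad Z=(B\cap D')\setminus Y.$$
Then $B(y,d/2)\subset Y$, and $|Z|\le Ct$ by (G2).

Suppose that $\operatorname{div}(\mathbb Ce(v))=\operatorname{div}g$ in $B$. Then $w=\chi v$ satisfies the equation of Lemma 6 with
$$\mathbb C_\circ=\mathbb C|_D,\qquad F=\chi g+\mathbb C(v\otimes\nabla\chi),\qquad f=(\mathbb Ce(v)-g)\nabla\chi .$$
So, whenever $\tau\ge C$ and $|Z|\le\tau^{-n-9}$,
$$\begin{aligned}\|\varphi_\tau v\|_{L^2(\mathcal S)}+\|\varphi_\tau\nabla v\|_{L^2(\mathcal S)}\le C\tau^4\big(&\|g\|_{L^2(B\cap D)}+4^\tau\|g\|_{L^2(B\cap D')}\\&+4^\tau\|v\|_{H^1(Y)}+64^{-\tau}\|v\|_{H^1(B)}\big).\end{aligned}\tag{11}$$

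### 3.3 Flat windows

The next lemma is used only for Theorem 1(b). It rests on the analytic continuation argument of [BFV, Proposition 3.5].

**Lemma 7.** Let $\Pi$ be a hyperplane, let $z\in\Pi$, and let $\mathbb C',\mathbb C''$ be constant admissible tensors.

(i) If $W$ solves the $\mathbb C''$-system in $B(z,s)$, there is a unique solution $W'$ of the $\mathbb C'$-system in $B(z,cs)$ with the same displacement and traction on $\Pi$. It satisfies
$$|W'|+s|\nabla W'|\le C\sup_{B(z,s)}|W|.$$

(ii) Let $v$ solve the homogeneous system in $B(z,1)$ with tensors $\mathbb C',\mathbb C''$ on the two sides of $\Pi$, and let $\|v\|\le1$. If $\|v\|_{L^2(b')}\le\epsilon$ on a ball $b'$ of universal radius on the first side, then $\|v\|_{L^2(b)}\le C\epsilon^{c}$ on a ball $b$ of universal radius on the second side.

*Proof.* (i) By interior analytic estimates, the displacement and traction of $W$ on $\Pi$ are analytic, with uniform bounds after scaling. By ellipticity they determine the normal derivative of $W'$. The Cauchy–Kovalevskaya theorem gives $W'$ and the bound.

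(ii) Tangential derivatives of $v$ solve the same system. Iterating Caccioppoli's inequality on nested balls gives
$$\|\partial^\beta v\|_{H^1(B(z,1/2))}\le C^{|\beta|+1}|\beta|!$$
for tangential multi-indices $\beta$. By the trace and Sobolev embedding theorems, the displacement and traction on $\Pi$ are analytic near $z$, with universal bounds.

By the Cauchy–Kovalevskaya and Holmgren theorems, $v$ extends from the first side to a solution of the $\mathbb C'$-system in $B(z,c)$, bounded by $C$. A bounded number of three-ball steps shows that this extension is at most $C\epsilon^c$ on $B(z,c/2)$. Apply (i) to it, with the tensors exchanged. By Holmgren's theorem, the result equals $v$ on the second side near $z$. ∎

## 4. Proof of Theorem 1

Put $\mathbb H=\mathbb C^1-\mathbb C^2$ and $E=\|\mathbb H\|_\infty$. We may assume $E>0$. Choose a chain to a cell where $|\mathbb H|=E$, using Lemma 4 in case (a) and the hypothesis in case (b). Relabel it $D_0,D_1,\dots,D_M$. By (G1), $M\le N\le CA$. Let $B_j$ be the window between $D_{j-1}$ and $D_j$, with its pole in $D_{j-1}$ as in §3.2.

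Set $\tau_M=\lceil C_0e^A\rceil$. Define integers $\tau_j$ for $0\le j<M$, and thicknesses $t_j$ for $1\le j\le M$, by
$$\begin{array}{lll}\text{(a)}&\tau_j=\tau_{j+1}^{\,q},&t_j=\tau_j^{-4n-20};\\[2pt]\text{(b)}&\tau_j=\lceil e^{q(1+|D_j\cap\Omega|)}\rceil\,\tau_{j+1},\quad&t_j=t_*.\end{array}$$
The universal constants are chosen in this order: $t_*$ small, the integer $q$ large, and $C_0$ large. In both cases $\tau_j\ge5\tau_{j+1}$. Let $Y_j,Z_j\subset B_j\cap D_{j-1}$ be the sets of §3.2 with $t=t_j$.

### 4.1 Weighted approximation

**Proposition 8.** Let $\mathbb C$ be admissible on the partition, let $1\le k\le M$, and put $\tau=\tau_k$. Let $W$ be either multipole of order $\tau$ for $\mathbb C|_{D_k}$, in the coordinates of $B_k$. Define
$$\mathfrak m=\begin{cases}e^{\tau_j}&\text{on }D_j,\quad 0\le j<k,\\ \tau^{-2n-3}&\text{on }D_k,\\ e^{-2\tau}&\text{elsewhere.}\end{cases}$$
Then some $u\in\mathcal U(\mathbb C)$ satisfies
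$$\big\|(\nabla u-1_{D_k}\nabla W)/\mathfrak m\big\|_{L^2(\widetilde\Omega)}\le1.$$

*Proof.* By (3) and Hilbert space duality, it suffices to prove that
$$\Big|\int_{D_k}g:\nabla W\Big|\le\frac12\tag{12}$$
whenever $\|\mathfrak mg\|\le1$ and $v=v_g$ vanishes on $D_0$. For such $g$ we have $\|g\|\le e^{2\tau}$. Hence, by (2),
$$\|v\|_{H^1}\le e^{3\tau},\qquad\|g\|_{L^2(D_k)}\le\tau^{2n+3},\qquad\|g\|_{L^2(D_j)}\le e^{-\tau_j}\quad(j<k).\tag{13}$$

**Step 1: propagation along the chain.** We prove by induction that
$$\|v\|_{H^1(Y_j)}\le e^{-3\tau_j}\qquad(1\le j\le k).\tag{14}$$
For $j=1$ this holds because $Y_1\subset D_0$. Assume it for some $j<k$, and write $\sigma=\tau_j$ and $s=\tau_{j+1}\ge\tau$.

Split $v=v'+v''$, where $v''=v_{g''}$ and $g''=g1_{D_{j-1}\cup D_j}$. By (2) and (13),
$$\|v''\|_{H^1}\le C\sigma e^{-\sigma}\le\tfrac12e^{-3s}.$$
The function $v'$ solves the homogeneous system in $B_j$ and in $D_j$, and
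$$\|v'\|_{H^1}\le2e^{3\tau},\qquad\|v'\|_{H^1(Y_j)}\le C\sigma e^{-\sigma}.$$

We claim that on some ball $b\subset D_j$ of universal radius,
$$\|v'\|_{L^2(b)}\le2e^{3\tau}e^{-c\sigma}.\tag{15}$$
In case (b), this follows from Lemma 7(ii). In case (a), use (G1) to choose $b\subset D_j\cap B(de_1,d)$, in the coordinates of $B_j$. Apply (11) to $v'$, with zero source and with parameter $\kappa=\lfloor\sigma/4\rfloor$. Since $b\subset\mathcal S$ and $\varphi_\kappa\ge2^{-\kappa}$ on $b$,
$$\|v'\|_{L^2(b)}\le C\sigma^4\big(8^\kappa\sigma e^{-\sigma}+32^{-\kappa}e^{3\tau}\big).$$
This gives (15), because $8^{1/4}<e$.

Now apply Lemma 5 to $v'/(2e^{3\tau})$ in $D_j$:
$$\|v'\|_{H^1(Y_{j+1})}\le Ce^{3s}\,t_{j+1}^{-n}\exp\big(-c\,e^{-C|D_j|}\,t_{j+1}^C\,\sigma\big).$$
In case (a), $s\ge e^A$, so the last factor is at most $\exp(-cs^{q-C'})$ with $C'$ independent of $q$. In case (b), it is at most $\exp(-c\,t_*^Ce^qs)$ once $q\ge C$. In either case, for large universal $q$, the right side is at most $\frac12e^{-3s}$. This proves (14).

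**Step 2: reduction to a test function.** Use the coordinates of $B_k$. Below, $o(1)$ denotes a quantity bounded by a universal function of $\tau$ that tends to zero.

Suppose that $\psi\in X$ is supported in $B_k$, equals $\chi W$ on $D_k$, and satisfies $|\nabla\psi|\le C\tau^24^\tau$. Then
$$\int_{D_k}g:\nabla W=\mathcal B(v,\psi)-\int_{D_{k-1}}g:\nabla\psi+\int_{D_k}g:\nabla\big((1-\chi)W\big).$$
On $D_k$, the function $1-\chi$ vanishes for $|x|\le64d$. By (7) and (13), the last two terms are bounded by
$$C\tau^24^\tau e^{-5\tau}+C\tau^{2n+5}64^{-\tau}=o(1).$$
It remains to choose such a $\psi$ with $\mathcal B(v,\psi)=o(1)$.

**Step 3: case (a).** Take $\psi=\chi W$. Write $\mathbb C_j=\mathbb C|_{D_j}$, and let $\mathcal L_k$ be the Lamé operator of $\mathbb C_k$. Then
$$\mathcal B(v,\psi)=-\int v\cdot\mathcal L_k\psi+\int_{Y_k\cup Z_k}(\mathbb C_{k-1}-\mathbb C_k)e(v):e(\psi).$$
Since $\mathcal L_kW=0$, the function $\mathcal L_k\psi$ is bounded by $C\tau^2\varphi$ and vanishes on $\mathcal S$.

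By (14), the contribution of $Y_k$ to either integral is at most $C\tau^24^\tau e^{-3\tau}$. This covers the inner cutoff region, since $B(0,d/2)\subset Y_k$. By (13), the contribution of $\{|x|\ge64d\}$ is at most $C\tau^264^{-\tau}e^{3\tau}$. Both are $o(1)$.

Only the second integral over $Z_k\cap\mathcal S$ remains. From (11), (13) and (14),
$$\|\varphi\nabla v\|_{L^2(\mathcal S)}\le C\tau^{2n+7}.$$
So that integral is bounded by
$$C\tau^2|Z_k|^{1/2}\|\varphi\nabla v\|_{L^2(\mathcal S)}\le C\tau^2\,\tau^{-2n-10}\,\tau^{2n+7}=C/\tau .$$

**Step 4: case (b).** Let $\Pi$ be the interface hyperplane. Apply Lemma 7(i) to $W$ on the balls $B(z,d/2)$ with $z\in\Pi$ and $|z|\le129d$. By uniqueness, the resulting solutions agree on overlaps. If $t_*$ is small enough, and in particular $t_*<d/6$, they define a solution of the $\mathbb C_{k-1}$-system in a strip of thickness $3t_*$ on the side of $D_{k-1}$.

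Glue this solution to $W|_{D_k}$. The result $\widehat W$ is a weak solution of the two-phase system. By (7) and Lemma 7(i), the quantity $|\widehat W|+|\nabla\widehat W|$ is at most $C\tau^22^\tau$ wherever it is defined in $\mathcal A$. It is at most $C\tau^263^{-\tau}$ where also $|x|\ge64d$.

Let $\zeta$ be a smooth cutoff in the normal variable. It equals $1$ on the side of $D_k$ and up to distance $t_*$ on the other side, and vanishes beyond distance $2t_*$ there. Take $\psi=\chi\zeta\widehat W$.

Subtract the identity $\int\mathbb Ce(\chi\zeta v):e(\widehat W)=0$ from $\mathcal B(v,\psi)$. Only terms containing $\nabla(\chi\zeta)$ remain, and this gradient vanishes outside $Y_k\cup\{|x|\ge64d\}$. Hence
$$|\mathcal B(v,\psi)|\le C\tau^2\big(2^\tau e^{-3\tau}+63^{-\tau}e^{3\tau}\big)=o(1).$$

In both cases (12) follows when $C_0$ is large. ∎

### 4.2 Recovery of the moduli

Let $\varepsilon=\|\Lambda_1-\Lambda_2\|_*$, and let $\delta_k$ be the value of $|\mathbb H|$ on $D_k$. Suppose, for a contradiction, that $\varepsilon\le Ee^{-4\tau_0}$. We show by induction that
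$$\delta_k\le Ee^{-3\tau_k}\qquad(1\le k\le M).\tag{16}$$

Assume (16) for all smaller indices, and put $\tau=\tau_k$. For $i=1,2$, let $W_i$ be a multipole for $\mathbb C^i|_{D_k}$, and let $u_i\in\mathcal U(\mathbb C^i)$ be given by Proposition 8. We estimate each part of (4).

- The right side is at most $C\varepsilon A^2e^{2\tau_0}\le Ee^{-4\tau}$.
- The cells $D_1,\dots,D_{k-1}$ contribute at most $C\sum_{j<k}\delta_je^{2\tau_j}\le CE\sum_{j<k}e^{-\tau_j}\le CEe^{-4\tau}$.
- All the cells other than $D_1,\dots,D_k$ together contribute at most $CEe^{-4\tau}$.
- Replacing $u_i$ by $W_i$ on $D_k$ causes an error of at most $C\delta_k\tau^{-2n-1}$, because $\|\nabla W_i\|_{L^2(D_k)}\le C\tau^2$.

Therefore
$$\Big|\int_{D_k}\mathbb He(W_1):e(W_2)\Big|\le\Theta:=C\big(\delta_k\tau^{-2n-1}+Ee^{-4\tau}\big).$$

Let $\hat\lambda,\hat\mu$ be the moduli of $\mathbb H$ on $D_k$. Since $de_1\in\partial D_k$, (5) and (G1) give
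$$\int_{D_k}|\nabla^2p|^2\ge c\tau^{4-n},\qquad\int_{D_k}p^2\ge c\tau^{-n}.$$
First take $W_1=W_2=U$. By (6), $|\hat\mu|\le C\tau^{n-4}\Theta$. Next take $W_i$ to be the multipole $V$ for $\mathbb C^i$. Both have divergence $p$, so
$$c\tau^{-n}|\hat\lambda|\le\Theta+C\tau^4|\hat\mu|\le C\tau^n\Theta .$$
Combining these bounds,
$$\delta_k\le C\tau^{2n}\Theta\le C\tau^{-1}\delta_k+C\tau^{2n}Ee^{-4\tau}.$$
For large $C_0$ this proves (16).

At $k=M$, (16) contradicts $\delta_M=E$. Hence $E\le e^{4\tau_0}\varepsilon$.

In case (a), $\log\tau_0=q^M\log\tau_M\le CAq^M$. In case (b), $\log\tau_0\le C(A+M)\le CA$, because the cells of the chain are distinct and have total volume at most $A$ in $\Omega$. These are the asserted bounds. ∎

**Remarks.** In (a), $N$ may be replaced by the largest length of a shortest chain in Lemma 4.

I do not claim that the bounds are sharp, but exponential growth is unavoidable; compare [R] for conductivities. Take a bar of $N$ congruent cubes, with data supported on one end. Solutions vanish on the lateral faces. By the Caccioppoli and Poincaré inequalities, the Dirichlet energy beyond any cube is at most $C$ times the Dirichlet energy in that cube, so it decays geometrically. Changing only the last cube and using (4) gives $K\ge ce^{cN}$.

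## 5. Rough and unknown partitions

In this section no regularity of the cells is assumed. Constants may depend on all the fixed data, but not on $\tau$ or on the orientation of the multipoles.

Let $O$ be open, with $D_0\cap\widetilde\Omega\subset O\subset\widetilde\Omega$. Call $O$ *transparent* for $\mathbb C$ if
$$g=0\text{ on }O\ \text{ and }\ v_g=0\text{ on }D_0\quad\Longrightarrow\quad v_g=0\text{ on }O.$$
The set $D_0\cap\widetilde\Omega$ is transparent, and so is any union of transparent sets.

For a bounded isotropic tensor field $\mathbb H$ vanishing on $D_0$, consider the condition
$$\int\mathbb He(u_1):e(u_2)=0\qquad\text{for all }u_i\in\mathcal U(\mathbb C^i).\tag{17}$$

**Lemma 9.** Let $O$ be transparent for $\mathbb C^1$ and $\mathbb C^2$. Let $B\subset\widetilde\Omega$ be a ball that meets $O$ and has $|B\setminus O|>0$. Suppose that $\mathbb C^1$, $\mathbb C^2$ and $\mathbb H$ are almost everywhere constant on $B\setminus O$.

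(i) If (17) holds and $\mathbb H=0$ on $O$, then $\mathbb H=0$ almost everywhere in $B$.

(ii) Let $G$ be a union of connected open subsets of $\widetilde\Omega$, each meeting $B$, on each of which $\mathbb C^1$ and $\mathbb C^2$ are constant. If $|B\setminus(O\cup G)|=0$, then $O\cup G$ is transparent for both tensors.

*Proof.* Let $\mathbb C$ be either tensor, let $\mathbb C_B$ be its value on $B\setminus O$, and let $\mathcal L_B$ be the corresponding Lamé operator. Both parts use the observation
$$v=0\text{ on }O\quad\Longrightarrow\quad\mathbb Ce(v)=\mathbb C_Be(v)\ \text{ almost everywhere in }B.\tag{18}$$

(ii) Let $g=0$ on $O\cup G$ and $v_g=0$ on $D_0$. Then $v_g=0$ on $O$, and (18) gives $\mathcal L_Bv_g=0$ in $B$. By analyticity, $v_g$ vanishes in $B$, and then in each of the connected sets forming $G$.

(i) Put $Q=\widetilde\Omega\setminus O$, and let $Q^*$ be the support of Lebesgue measure restricted to $Q$. This closed set meets $B$ and misses $O$, so it has a boundary point in $B$. Choose $y\notin Q^*$ so close to that point that $d=\operatorname{dist}(y,Q^*)$ satisfies $d\le1$ and $\overline B(y,128d)\subset B$. Then
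$$|Q\cap B(y,d)|=0,\qquad|Q\cap B(y,2d)|>0.$$

Let $W$ be a multipole for $\mathbb C_B$ with pole $y$ and any orientation. Let $g\in L^2(Q)$, extended by zero, be orthogonal to $\nabla\mathcal U(\mathbb C)$. By (3) and transparency, $v_g=0$ on $O$. In particular $v_g=0$ almost everywhere in $B(y,d)$. Thus (18), (7) and (2) give
$$\Big|\int g:\nabla(\chi W)\Big|=\Big|\int v_g\cdot\mathcal L_B(\chi W)\Big|\le C\tau^264^{-\tau}\|g\|.$$
By duality, some $u\in\mathcal U(\mathbb C)$ satisfies $\|\nabla(u-\chi W)\|_{L^2(Q)}\le C\tau^264^{-\tau}$.

Also $\|\nabla(\chi W)\|_{L^2(Q)}\le C\tau^2$. Use these approximations for both tensors in (17), and bound the part outside $B(y,64d)$ by (7). We obtain
$$\Big|\int_{Q\cap B(y,64d)}\mathbb He(W_1):e(W_2)\Big|\le C\tau^464^{-\tau}.\tag{19}$$

Let $\hat\lambda,\hat\mu$ be the moduli of $\mathbb H$ on $B\setminus O$. By (5) and homogeneity, at each point with $d\le|x-y|\le2d$, the averages of $p^2$ and of $|\nabla^2p|^2$ over all orientations are at least $c\tau^{1-n}4^{-\tau}$. Take $W_1=W_2=U$ in (19) and average over orientations:
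$$|\hat\mu|\,\tau^{1-n}4^{-\tau}\,|Q\cap B(y,2d)|\le C\tau^464^{-\tau}.$$
Letting $\tau\to\infty$ gives $\hat\mu=0$. With the multipoles $V$, the integrand in (19) is now $\hat\lambda p^2$, and the same argument gives $\hat\lambda=0$. ∎

### Proof of Theorem 2

Let $\mathbb C^1,\mathbb C^2$ be admissible on the partition. Let $\mathbb H$ be *any* isotropic field that is constant on each cell, vanishes on $D_0$, and satisfies (17). Apply Lemma 9 for $k=1,\dots,N$ in turn, with
$$O=\widetilde\Omega\cap(D_0\cup\dots\cup D_{k-1}),\qquad B=B_k,\qquad G=D_k.$$
This gives $\mathbb H=0$.

By density of traces, for each triple $(\mathbb C^1,\mathbb C^2,\mathbb H)$ with $\|\mathbb H\|_\infty=1$ there are therefore $f,f'$ supported in $\Sigma$ such that
$$\int_\Omega\mathbb He(u^1_f):e(u^2_{f'})\ne0.$$
Here $u^i_f$ is the solution for $\mathbb C^i$ with boundary value $f$.

For fixed $f,f'$, this integral is continuous in the triple, and the triples form a compact finite-dimensional set. So there are finitely many pairs $(f,f')$ and a number $c>0$ such that, for every triple, one of the corresponding integrals has modulus at least $c$. Take $\mathbb H=(\mathbb C^1-\mathbb C^2)/\|\mathbb C^1-\mathbb C^2\|_\infty$ and apply Alessandrini's identity. ∎

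### Proof of Theorem 3

Let $\Gamma_i,T_i$ be the sets associated with the two partitions, and put $T=T_1\cup T_2$. By (4), the field $\mathbb H=\mathbb C^1-\mathbb C^2$ satisfies (17).

Call the components of $\widetilde\Omega\setminus(\Gamma_1\cup\Gamma_2)$ *atoms*. Both tensors are constant on each atom, and the union of the atoms has full measure in $\widetilde\Omega$. The set $D_0\cap\widetilde\Omega$ is a union of atoms. Since unions of transparent sets are transparent, there is a largest union of atoms $O$ that is transparent for both tensors and on which $\mathbb H=0$.

Let $O'$ be the union of the remaining atoms, and suppose that $O'\ne\emptyset$. The connected set $\widetilde\Omega\setminus T$ is covered by $\overline O$ and $\overline{O'}$ and meets both. Hence
$$S=\overline O\cap\overline{O'}\cap(\widetilde\Omega\setminus T)$$
is nonempty. Since atoms are open, $S\subset\Gamma_1\cup\Gamma_2$.

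We find a ball $B\subset\widetilde\Omega$ centred on $S$ such that both tensors are constant on $B\cap O'$.

*Case 1: some $x\in S$ lies in only one $\Gamma_i$.* Say $x\in\Gamma_1\setminus\Gamma_2$. Choose a neighbourhood $\omega\subset\widetilde\Omega\setminus\Gamma_2$ of $x$ such that $\omega\setminus\Gamma_1$ has at most two components. Each component lies in one atom. Since $\omega$ meets both $O$ and $O'$, the set $\omega\cap O'$ is a single component. Take $B\subset\omega$ centred at $x$.

*Case 2: $S\subset\Gamma_1\cap\Gamma_2$.* Fix $x\in S$. For $i=1,2$, choose a neighbourhood $\omega_i\subset\widetilde\Omega\setminus T$ of $x$ such that $\omega_i\setminus\Gamma_i$ has at most two components. Each component is connected and misses $S$, so it meets only one of $\overline O$ and $\overline{O'}$. Both $O$ and $O'$ meet $\omega_i\setminus\Gamma_i$. Thus $\omega_i\cap O'$ lies in one component, on which $\mathbb C^i$ is constant. Take $B\subset\omega_1\cap\omega_2$ centred at $x$.

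In either case $B$ meets $O$, and $B\setminus O$ agrees with the nonempty open set $B\cap O'$ up to a null set. Let $G$ be the union of the atoms of $O'$ that meet $B$. By Lemma 9(i), $\mathbb H=0$ on $G$. By Lemma 9(ii), $O\cup G$ is transparent for both tensors. This contradicts the maximality of $O$. Hence $O'=\emptyset$, and $\mathbb C^1=\mathbb C^2$ almost everywhere. ∎
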